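\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Mol}{Mol}
\DeclareMathOperator{\obs}{obs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\duality}[1]{\left<#1\right>}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
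\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Faces and almost extreme points in free spaces]{Compact decomposition of vector measures, faces and almost extreme points in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every vector measure of bounded variation with values in a Lipschitz-free space splits, with no increase in variation, into a series of measures with values in free spaces over compact sets. This extends the decomposition of single elements by which Aliaga, Perneck\'a and Smith solved the extreme point problem. We deduce a dichotomy for proper closed faces of the unit ball: either the face has the Radon-Nikod\'ym property and is the closed convex hull of extreme molecules, or it contains an isometric copy of the positive face of the ball of $L_1$. We also make the extreme point theorem quantitative. In every metric space, almost extreme points are close to normalised differences of two probability measures of small observable diameter. The best constant for approximating them by molecules, over all subsets of a given space, is equivalent to the average distortion of that space into the line.
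\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The subject of this paper is the convex geometry of the unit ball of the Lipschitz-free space $\FF(M)$ over a complete metric space $M$; definitions are collected in Section \ref{sec:free}. This ball is the closed convex hull of the elementary molecules, and it was long asked whether all its extreme points are molecules. Aliaga, Perneck\'a and Smith proved that they are \cite[Theorem 3.1]{APS}. They reduced the question to the compact case \cite{Aliaga} by means of their main result \cite[Theorem 2.1]{APS}: each $m\in\FF(M)$ is the sum of compactly supported elements $m_n$ with $\sum_n\norm{m_n}=\norm{m}$. That result rests on Smith's Choquet theory of free spaces \cite{Smith}.

We strengthen both theorems. First, we show that the compact decomposition can be carried out additively along any vector measure of bounded variation, with a single sequence of compact sets (Theorem \ref{th:decomposition}). The theorem of \cite{APS} is the case of a measure on one point. In place of Choquet theory, the proof uses the observation that McShane extensions for a concave perturbation of the metric lose slope away from the set from which they are extended.

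Vector measures are what is needed to pass from extreme points to arbitrary faces. Theorem \ref{th:faces} shows that a proper closed face has the Radon-Nikod\'ym, Krein-Milman and Schur properties, and is generated by molecules, unless it contains an isometric copy of the set of probability densities in $L_1$. In particular, the description of faces of diameter $0$ in \cite{APS} extends to all diameters less than $2$, and this range is optimal (Corollary \ref{cr:faces}).

Finally, we ask whether a unit vector that is the midpoint of only short segments in the ball must be close to a molecule. The answer is negative in general, and the only obstruction is concentration of measure. Theorem \ref{th:almost} gives a linear estimate with a universal constant, valid for every $M$, in which the endpoints of the molecule are replaced by concentrated measures. Theorem \ref{th:stability} determines, up to a universal factor, the best constant for actual molecules. For subsets of Euclidean $n$-space it has order $\sqrt n$.

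\subsection{Preliminaries on Lipschitz-free spaces}\label{sec:free}

Throughout, $M$ is a complete metric space with at least two points and a base point $0$. Scalars are real and balls are closed. We write $[E]_r=\{x:d(x,E)\leq r\}$ and $[x,y]=\{z:d(x,z)+d(z,y)=d(x,y)\}$. The Lipschitz functions vanishing at $0$, normed by the Lipschitz constant, form the space $\Lip_0(M)$. It is the dual of the closed span $\FF(M)$ of the evaluations $\delta(x)$, and bounded nets in it converge weak$^*$ exactly when they converge pointwise; see \cite{Weaver}. If $f(0)\neq0$, then $\duality{f,m}$ means $\duality{f-f(0),m}$. For closed $K\ni0$ we regard $\FF(K)$ as a subspace of $\FF(M)$. By duality, $\dist(m,\FF(K))$ is the maximum of $\duality{f,m}$ over the 1-Lipschitz $f$ that vanish on $K$.

Let $\wM=\{(x,y)\in M\times M:x\neq y\}$. The set $\Mol(M)$ consists of the \emph{molecules}
$$
m_{xy}=\frac{\delta(x)-\delta(y)}{d(x,y)},\qquad (x,y)\in\wM .
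$$
The usual estimate for normalised vectors gives
\begin{equation}\label{eq:mol}
\norm{m_{xy}-m_{x'y'}}\leq 2\,\frac{d(x,x')+d(y,y')}{d(x,y)} .
\end{equation}
Every $m\in\FF(M)$ can be written as $\sum_ka_km_{x_ky_k}$ with $a_k\geq0$ and $\sum_ka_k$ arbitrarily close to $\norm m$. A molecule $m_{xy}$ is extreme in $B_{\FF(M)}$ if and only if $[x,y]=\{x,y\}$ \cite[Theorem 1.1]{AP}, and then it is exposed \cite[Theorem 3.2]{APPP}.

Each $f\in B_{\Lip_0(M)}$ linearises to a contraction $Q_f:\FF(M)\to\FF(\RR)=L_1(\RR)$, determined by
\begin{equation}\label{eq:Q}
\duality{\psi\circ f,m}=\int_\RR\psi'\cdot Q_fm\,ds\qquad\text{for all Lipschitz }\psi:\RR\to\RR .
\end{equation}

\subsection{De Leeuw representations}

For Lipschitz $f$, the function $\Phi f(x,y)=\duality{f,m_{xy}}$ extends continuously to the Stone-\v Cech compactification $\beta\wM$. So do the metric, as a map $d:\beta\wM\to[0,\infty]$, and the coordinates, as a map $\pp=(\pp_1,\pp_2):\beta\wM\to\beta M\times\beta M$. The Borel set $\pp^{-1}(M\times M)$ is the disjoint union of $\wM$ and
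$$
\Delta=\{\zeta\in\beta\wM:\pp(\zeta)=(x,x)\text{ for some }x\in M\}.
$$
A Radon measure $\mu$ on $\beta\wM$ \emph{represents} the functional $\Phi^*\mu:f\mapsto\int\Phi f\,d\mu$, whose norm is at most $\norm\mu$. For $m\in\FF(M)$ put
$$
\Rep(m)=\{\mu\geq0:\ \Phi^*\mu=m,\ \norm\mu=\norm m,\ \mu\text{ is concentrated on }\wM\cup\Delta\}.
$$
This set is never empty \cite[Theorem 5.2]{Smith}, as will also follow from Proposition \ref{pr:lifting}. If $\mu\in\Rep(m)$ and $f\in B_{\Lip_0(M)}$ \emph{norms} $m$, i.e.\ $\duality{f,m}=\norm m$, then $\Phi f=1$ $\mu$-almost everywhere. One calls $m$ a \emph{convex integral of molecules} if some $\mu\in\Rep(m)$ has $\mu(\Delta)=0$. We need three known facts about a Radon measure $\mu$ on $\beta\wM$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\Phi^*(\mu\restrict_{\wM})=\int_{\wM}m_{xy}\,d\mu$, as a Bochner integral in $\FF(M)$ \cite[Proposition 2.6]{APS1}.
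\item\label{F2} If $\mu$ is concentrated on $\wM\cup\Delta$ and $\Phi^*\mu\in\FF(M)$, then $\Phi^*((h\circ\pp)\mu)\in\FF(M)$ for every Borel $h:M\times M\to\RR$ with $h\circ\pp\in L_1(|\mu|)$ \cite[Lemma 2.4]{APS}.
\item\label{F3} If $0\in K\subset M$ is compact, $\mu$ is concentrated on $\pp^{-1}(K\times K)$ and $\Phi^*\mu\in\FF(M)$, then $\Phi^*\mu\in\FF(K)$ \cite[Lemma 8]{Aliaga}.
\end{enumerate}

\section{Compact decomposition of vector measures}\label{sec:decomposition}

Let $\mathcal A$ be an algebra of subsets of a set $\Omega$. By a \emph{vector measure} we mean a finitely additive map $V$ from $\mathcal A$ to a Banach space. Its variation $|V|(A)$ is the supremum of $\sum_{B\in P}\norm{V(B)}$ over the finite partitions $P\subset\mathcal A$ of $A$.

\begin{theorem}\label{th:decomposition}
Let $V:\mathcal A\to\FF(M)$ be a vector measure with $|V|(\Omega)<\infty$. Then there are compact sets $K_n\subset M$ containing $0$ and vector measures $V_n:\mathcal A\to\FF(K_n)$ such that
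$$
V(A)=\sum_{n=1}^\infty V_n(A)\quad\text{and}\quad|V|(A)=\sum_{n=1}^\infty|V_n|(A)\qquad\text{for all }A\in\mathcal A .
$$
If $V$ is countably additive, then so is each $V_n$.
\end{theorem}

To recover \cite[Theorem 2.1]{APS}, let $\Omega$ be a point and replace $M$ with $\supp(m)\cup\{0\}$. Taking $V(A)=T\mathbf 1_A$ instead, we see that every operator $T:L_1[0,1]\to\FF(M)$ is the pointwise sum of operators $T_n:L_1[0,1]\to\FF(K_n)$ with $\sum_n\norm{T_nh}\leq\norm T\norm h$ for all $h$.

An approximate compact reduction is known to hold uniformly on weakly compact sets \cite{ANPP}. The exact decomposition does not, even on norm compact sets, so the additive structure in Theorem \ref{th:decomposition} matters.

\begin{example}
Join two points $0,p$ by segments of length $1$ indexed by $n\geq4$, and use the path metric. Let $M$ consist of $0$, $p$ and the points $x_n,y_n$ of the $n$-th segment at distances $\frac12$ and $\frac12-\frac1n$ from $0$. Then $m_n=\delta(p)-\delta(x_n)+\delta(y_n)$ converges to $\delta(p)$. It is normed by the function equal to $\frac12-\frac1n$ at $x_n$ and $y_n$, and to $(1-\frac1n)d(\cdot,0)$ elsewhere. If $\norm{m_n}=\norm{m'}+\norm{m_n-m'}$, then this function norms $m'$ too, which is impossible for non-zero $m'\in\FF(M\setminus\{x_n,y_n\})$. As compact subsets of $M$ are finite, each of them supports such an $m'\neq0$ for only finitely many $n$.
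\end{example}

We begin the proof by choosing good approximate representations. For $0\leq t\leq1$ put
$$
g=\frac1{1+d}\in C(\beta\wM)\qquad\text{and}\qquad d_t=d+t\,\frac{d}{1+d}.
$$
Then $d_t$ is a metric with $d\leq d_t\leq(1+t)d$. Let $\norm\cdot_t$ be the corresponding norm on $\FF(M)$. Given $m$ and $t>0$, write $m=\sum_ka_k(\delta(x_k)-\delta(y_k))$ with $a_k\geq0$ and $\sum_ka_kd_t(x_k,y_k)\leq\norm m_t+t^2\norm m$. The positive measure $\mu^t_m=\sum_ka_kd(x_k,y_k)\delta_{(x_k,y_k)}$ represents $m$ and satisfies
\begin{equation}\label{eq:mut}
\int(1+tg)\,d\mu_m^t\leq\norm m_t+t^2\norm m,\qquad\norm m\leq\norm{\mu_m^t}\leq(1+2t)\norm m .
\end{equation}
We fix these measures, and an ultrafilter on $(0,1]$ converging to $0$, along which all limits $\lim_t$ are taken. Limits of measures are weak$^*$ limits. The function $g$ belongs to the cone that defines Smith's order, and is used to select representations in \cite[Theorem 5.4]{APS}. Selection by a vanishing perturbation of the cost is also familiar in optimal transport, see e.g.\ \cite{AmP}.

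\begin{proposition}\label{pr:key}
Let $X_i$, $i\in I$, be finite families in $\FF(M)$ with $\sup_i\sum_{m\in X_i}\norm m<\infty$. Suppose that for each $\ep>0$ there is a finite set $E\ni0$ such that
\begin{equation}\label{eq:kalton}
\sum_{m\in X_i}\dist(m,\FF([E]_\ep))\leq\ep\qquad\text{for all }i\in I .
\end{equation}
Then, along any ultrafilter on $I$, the measure $\mu=\lim_t\lim_i\sum_{m\in X_i}\mu^t_m$ is concentrated on $\wM\cup\Delta$.
\end{proposition}

\begin{proof}
Put $\mu^t=\lim_i\sum_{m\in X_i}\mu_m^t$, $N(t)=\lim_i\sum_{m\in X_i}\norm m_t$ and $N=N(0)$. By \eqref{eq:mut}, $\norm\mu=N$ and
\begin{equation}\label{eq:lower}
N+t\int g\,d\mu^t\leq N(t)+t^2N .
\end{equation}
For finite $E\ni0$, let $D_E:\beta M\to[0,\infty]$ be the continuous extension of $d(\cdot,E)$, and set
$$
g_E=\frac1{1+d+D_E\circ\pp_2}\in C(\beta\wM),\qquad\gamma=\sup_E\int g_E\,d\mu .
$$
Note that $g_E\leq g$ and that $g_E$ increases with $E$. Fix $\ep>0$, choose $E$ as in \eqref{eq:kalton}, put $K=[E]_\ep$, and take $R$ with $K\subset B(0,R)$.

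We first show that $d<\infty$ almost everywhere. Let $f$ norm $m\in X_i$, and let $h$ be the truncation of $f$ to $[-R,R]$. Then $h=f$ on $K$ and $\Phi h\leq\min\{1,2R/d\}$, so
$$
\norm m\leq\int\min\{1,2R/d\}\,d\mu^t_m+2\dist(m,\FF(K)).
$$
Summing over $X_i$ and taking limits gives $\norm\mu\leq\mu(\{d<\infty\})+2\ep$. As $\ep$ is arbitrary, the claim follows.

Next, fix $t\in(0,1]$ and $m\in X_i$, and let $f\in\Lip_0(M)$ be 1-Lipschitz for $d_t$ with $\duality{f,m}=\norm m_t$. The McShane extension $h(x)=\inf_{k\in K}(f(k)+d_t(x,k))$ agrees with $f$ on $K$, and $f-h$ is 4-Lipschitz for $d$. Let $(x,y)\in\wM$ and $k\in K$, and write $\ell=d(x,y)$, $b=d(y,k)$. Since $d(x,k)\leq b+\ell$,
$$
d_t(x,k)-d_t(y,k)\leq\ell+\frac{t\ell}{(1+b)(1+b+\ell)}\leq\ell\left(1+\frac t{1+\ell+d(y,K)}\right).
$$
The same bound therefore holds for $h(x)-h(y)$. As $d(y,K)\geq d(y,E)-\ep$, we get $\Phi h\leq1+\ep+tg_E$. Hence, for every $s\in(0,1]$,
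$$
\norm m_t\leq\int(1+\ep+tg_E)\,d\mu_m^s+4\dist(m,\FF(K)).
$$
Sum over $X_i$, and take limits in $i$ and then in $s$. This gives $N(t)\leq(1+\ep)N+t\gamma+4\ep$ for every $\ep$, so $N(t)\leq N+t\gamma$. By \eqref{eq:lower}, $\int g\,d\mu^t\leq\gamma+tN$, and therefore $\int g\,d\mu\leq\gamma$.

It follows that $g_{E_n}\uparrow g$ almost everywhere for some increasing sequence of finite sets $E_n$. Since $d<\infty$ almost everywhere, $\xi=\pp_2(\zeta)$ satisfies $D_{E_n}(\xi)\to0$ for almost every $\zeta$. Any such $\xi$ belongs to $M$. Indeed, let $(z_j)$ be a net in $M$ converging to $\xi$. As $E_n$ is finite, some $e_n\in E_n$ satisfies $\lim_jd(z_j,e_n)=D_{E_n}(\xi)$. So $(z_j)$ is Cauchy and converges in $M$.

The argument for $\pp_1$ is the same, with $\pp_1$ in the definition of $g_E$ and with the other McShane extension $h(x)=\sup_{k\in K}(f(k)-d_t(x,k))$, for which $h(x)-h(y)\leq\sup_k(d_t(y,k)-d_t(x,k))$.
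\end{proof}

We now verify \eqref{eq:kalton} for vector measures. The gliding hump below is that of Kalton \cite[Lemma 4.5]{Kalton}, which was adapted to martingales in \cite{AGPP}. We include the version that we need.

\begin{lemma}[cf.\ \cite{AGPP,Kalton}]\label{lm:kalton}
Let $V$ be as in Theorem \ref{th:decomposition} and $\ep>0$. There is a finite set $E\ni0$ such that $\sum_{A\in P}\dist(V(A),\FF([E]_\ep))\leq\ep$ for every finite partition $P\subset\mathcal A$ of $\Omega$.
\end{lemma}

\begin{proof}
Call a simple map $f=\sum_{A\in P}\mathbf 1_Af_A:\Omega\to\Lip_0(M)$ a \emph{field}, and put $\duality{f,V}=\sum_A\duality{f_A,V(A)}$, which is linear in $f$. Properties of fields and operations on them refer to each of their values. For closed $K\ni0$, let $v(K)$ be the supremum of $\duality{f,V}$ over the 1-Lipschitz fields vanishing on $K$. We must find $E$ with $v([E]_\ep)\leq\ep$.

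If $f^1,f^2,\dots$ are $L$-Lipschitz fields that vanish outside pairwise disjoint subsets of $M$, then their finite sums are $2L$-Lipschitz, so
\begin{equation}\label{eq:hump}
\sum_{k=1}^n\duality{f^k,V}\leq2L\,|V|(\Omega)\qquad\text{for all }n .
\end{equation}

Suppose that $v(B(0,r))>\ep/2$ for all $r$. Given $r_k$, choose a 1-Lipschitz field $f$ vanishing on $B(0,r_k)$ with $\duality{f,V}>\ep/2$. The fields $\min\{1,(2-d(\cdot,0)/s)^+\}f$ are 3-Lipschitz and converge pointwise to $f$ as $s\to\infty$. So one of them, $f^k$, has $\duality{f^k,V}>\ep/2$, and it vanishes outside $B(0,r_{k+1})\setminus B(0,r_k)$ for some $r_{k+1}>r_k$. Iterating contradicts \eqref{eq:hump}. Thus $v(B(0,R))\leq\ep/2$ for some $R$.

Now suppose that $v([E]_\ep)>\ep$ for all finite $E\ni0$. Given $E_k$, choose a 1-Lipschitz field $f$ vanishing on $[E_k]_\ep$ with $\duality{f,V}>\ep$, and let $\bar f$ be its truncation to $[-R,R]$. As $f-\bar f$ is 1-Lipschitz and vanishes on $B(0,R)$, we have $\langle\bar f,V\rangle>\ep/2$. The fields $(1-d(\cdot,E)/\ep)^+\bar f$ are $(1+R/\ep)$-Lipschitz and converge pointwise to $\bar f$ along the net of finite sets $E$. So for some $E=E_{k+1}\supset E_k$ we obtain a field $f^k$ with $\duality{f^k,V}>\ep/2$ that vanishes outside $[E_{k+1}]_\ep\setminus[E_k]_\ep$. Iterating again contradicts \eqref{eq:hump}.
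\end{proof}

Together, these results let us choose representations additively.

\begin{proposition}\label{pr:lifting}
Let $V$ be as in Theorem \ref{th:decomposition}. There is a finitely additive map $\Lambda$ from $\mathcal A$ to the positive Radon measures concentrated on $\wM\cup\Delta$ such that $\Phi^*\Lambda(A)=V(A)$ and $\norm{\Lambda(A)}=|V|(A)$ for all $A\in\mathcal A$.
\end{proposition}

\begin{proof}
Direct the finite partitions $P$ of $\Omega$ by refinement, take an ultrafilter containing all tails, and put
$$
\Lambda(A)=\lim_t\lim_P\sum_{B\in P,\,B\subset A}\mu^t_{V(B)} .
$$
Every $A\in\mathcal A$ is eventually a union of members of $P$. Hence $\Lambda$ is additive, $\Phi^*\Lambda(A)=V(A)$, and $\norm{\Lambda(A)}=|V|(A)$ by \eqref{eq:mut}. By Lemma \ref{lm:kalton}, Proposition \ref{pr:key} applies to the families $X_P=(V(B))_{B\in P}$. So $\Lambda(\Omega)$ is concentrated on $\wM\cup\Delta$, and so is each $\Lambda(A)\leq\Lambda(\Omega)$.
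\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decomposition}]
Take $\Lambda$ as above. By inner regularity, there are compact sets $0\in K_1\subset K_2\subset\dots\subset M$ such that $\Lambda(\Omega)$ is concentrated on $\bigcup_n\pp^{-1}(K_n^2)$. Put $K_0=\varnothing$ and
$$
S_n=\pp^{-1}(K_n^2\setminus K_{n-1}^2),\qquad V_n(A)=\Phi^*(\Lambda(A)\restrict_{S_n}).
$$
By \ref{F2} and \ref{F3}, $V_n$ is a vector measure with values in $\FF(K_n)$. Clearly $V(A)=\sum_nV_n(A)$ and $|V_n|(A)\leq\Lambda(A)(S_n)$, so
$$
|V|(A)\leq\sum_n|V_n|(A)\leq\norm{\Lambda(A)}=|V|(A).
$$
If $V$ is countably additive then so is $|V|$, and hence so is $V_n$, because $\norm{V_n(A)}\leq|V|(A)$.
\end{proof}

\section{Faces of the unit ball}\label{sec:faces}

A \emph{face} of a convex set is a non-empty convex subset that contains both endpoints of any segment of the set whose interior it meets. Faces of $B_{\FF(M)}$ other than the ball itself are called \emph{proper}, and lie in the unit sphere. The one-point faces are molecules: this was shown for preserved extreme points by Weaver \cite[Corollary 3.44]{Weaver}, for compact $M$ in \cite{Aliaga}, and in general in \cite{APS}. Larger faces were related to convex integrals of molecules in \cite[Section 6]{APS1}.

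For the whole ball, \cite[Theorem C]{AGPP} shows that the Radon-Nikod\'ym, Krein-Milman and Schur properties are each equivalent to the absence of isomorphic copies of $L_1$, and to pure 1-unrectifiability of $M$. In that case all elements are convex integrals of molecules \cite[Theorem 4.1]{APS}. We prove that the equivalences hold in each face separately, in isometric form and with no assumption on $M$.

Recall that a closed bounded convex set $F$ has the \emph{Radon-Nikod\'ym property} if, for every probability space $(\Omega,\Sigma,\mathbb P)$, every vector measure with $V(A)\in\mathbb P(A)F$ for all $A\in\Sigma$ has a Bochner density. This implies the \emph{Krein-Milman property}: each closed convex subset of $F$ is the closed convex hull of its extreme points (see \cite{Bourgin}).

\begin{theorem}\label{th:faces}
For a proper closed face $F$ of $B_{\FF(M)}$, the following are equivalent.
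\begin{enumerate}[label={\upshape(\roman*)}]
\item $F$ has the Radon-Nikod\'ym property.
\item $F$ has the Krein-Milman property.
\item Every closed face of $F$ is the closed convex hull of the extreme molecules in it.
\item Every closed face of $F$ contains a molecule.
\item Every element of $F$ is a convex integral of molecules.
\item Every weakly convergent sequence in $F$ converges in norm.
\item No linear isometric embedding $L_1[0,1]\to\FF(M)$ maps all probability densities into $F$.
\end{enumerate}
\end{theorem}

For singletons, (vii)$\Rightarrow$(iv) is the extreme point theorem. Likewise (i)$\Rightarrow$(v) contains \cite[Theorem 4.1]{APS}. We will show that each condition amounts to the vanishing on $F$ of
$$
\kappa(m)=\sup\{\mu(\Delta):\mu\in\Rep(m)\}.
$$
The first step is that mass on $\Delta$ produces a copy of $L_1$.

\begin{lemma}\label{lm:L1}
Let $m\in S_{\FF(M)}$ be normed by $f$, let $\mu\in\Rep(m)$, and let $\nu$ be the image of $\mu\restrict_\Delta$ under $f\circ\pp_1$. Then $\nu$ is absolutely continuous with respect to Lebesgue measure, and
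$$
Jh=\Phi^*\big((h\circ f\circ\pp_1)\,\mu\restrict_\Delta\big)
$$
defines a linear isometry $J:L_1(\nu)\to\FF(M)$ with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $Q_fJh\,ds=h\,d\nu$.
\item If $h\geq-1$ and $\int h\,d\nu=0$, then $\norm{m+Jh}\leq1$.
\item If $h\geq0$ and $\int h\,d\nu=1$, then $Jh$ lies in every closed face of $B_{\FF(M)}$ that contains $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{F2}, $Jh\in\FF(M)$, and clearly $\norm{Jh}\leq\norm h$. Let $\psi\in C^1(\RR)$ have bounded derivative. Applying the mean value theorem along a net in $\wM$ that converges to $\zeta\in\Delta$ gives
$$
\Phi(\psi\circ f)(\zeta)=\psi'(f(\pp_1(\zeta)))\,\Phi f(\zeta).
$$
As $\Phi f=1$ almost everywhere, \eqref{eq:Q} yields $\int\psi'\,Q_fJh\,ds=\int\psi'h\,d\nu$. Here $\psi'$ is an arbitrary bounded continuous function, so (a) holds. Hence $\norm{Jh}\geq\norm{Q_fJh}=\norm h$, and the case $h=1$ shows that $\nu$ is absolutely continuous.

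In (b), $m+Jh$ is represented by a probability measure. In (c), suppose first that $h$ is bounded. For small $\ep>0$, the element $(m-\ep Jh)/(1-\ep)$ is represented by a probability measure, so it lies in the ball. Thus $Jh$ lies in every face containing $m$. The general case follows by approximation.
\end{proof}

Next, $\kappa$ measures exactly how far weak convergence is from norm convergence.

\begin{proposition}\label{pr:schur}
Let $m\in S_{\FF(M)}$. The supremum of $\limsup_n\norm{m_n-m}$ over all sequences $(m_n)$ in $B_{\FF(M)}$ converging weakly to $m$ equals $2\kappa(m)$.
\end{proposition}

\begin{proof}
Let $\mu\in\Rep(m)$ have $c=\mu(\Delta)>0$. The measure $\nu$ of Lemma \ref{lm:L1} is non-atomic, so we may identify it with Lebesgue measure on $[0,c]$. Given $0<\ep<1$, let $h$ be the $c$-periodic function equal to $1/\ep-1$ on $[0,\ep c)$ and to $-1$ on $[\ep c,c)$. The functions $h_n(s)=h(ns)$ are weakly null, with integral $0$ and norm $2(1-\ep)c$. By Lemma \ref{lm:L1}(b), the sequences $(m+Jh_n)$ show that the supremum is at least $2\kappa(m)$.

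Conversely, let $m_n\to m$ weakly in the ball, so that $\norm{m_n}\to1$. Take a free ultrafilter along which $\norm{m_n-m}$ tends to its upper limit. By \cite[Theorem 2.3]{ANPP}, for each $\ep>0$ there is a compact $K$ with $\dist(m_n,\FF(K))\leq\ep$ for all $n$. So Proposition \ref{pr:key} applies to $X_n=\{m_n\}$, and $\mu=\lim_t\lim_n\mu^t_{m_n}$ belongs to $\Rep(m)$.

Fix $\ep>0$ and a compact $C\subset\wM$ with $\mu(\wM\setminus C)<\ep$. By a partition of unity, there are finitely many molecules $z_j$ and continuous $\varphi_j:\wM\to[0,1]$ such that $\varphi=\sum_j\varphi_j\leq1$, $\varphi=1$ on $C$, and $\norm{m_{xy}-z_j}<\ep$ whenever $\varphi_j(x,y)>0$. Extend these functions to $\beta\wM$. For 1-Lipschitz $u$ we have $|\Phi u-\sum_j\duality{u,z_j}\varphi_j|\leq\ep+1-\varphi$ on $\wM$, hence on $\beta\wM$. Integrating against $\mu^t_{m_n}-\mu$ and taking the supremum over $u$ gives
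$$
\norm{m_n-m}\leq\int(\ep+1-\varphi)\,d(\mu^t_{m_n}+\mu)+\sum_j\left|\int\varphi_j\,d(\mu^t_{m_n}-\mu)\right| .
$$
Taking limits in $n$ and then $t$, we obtain $\limsup_n\norm{m_n-m}\leq2\mu(\Delta)+4\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:faces}]
We have (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv), because extreme points of a face of $F$ are extreme in the ball, hence molecules (this is reproved at the start of the proof of Theorem \ref{th:almost}, independently of the present theorem). Also (vi)$\Rightarrow$(vii), by considering the densities $1+r_n$, where $r_n$ are the Rademacher functions. So it suffices to show that (i), (v) and (vi) hold if $\kappa=0$ on $F$, and that (iv), (v) and (vii) fail otherwise.

Suppose that $\kappa=0$ on $F$. Then (v) is immediate and (vi) follows from Proposition \ref{pr:schur}. For (i), let $V(A)\in\mathbb P(A)F$ for all $A\in\Sigma$. As $F$ lies in the sphere, $|V|=\mathbb P$. Take $\Lambda$ from Proposition \ref{pr:lifting}. Then $\mu=\Lambda(\Omega)\in\Rep(V(\Omega))$ and $V(\Omega)\in F$, so $\mu$ is concentrated on $\wM$. Let $W(A)\in L_1(\mu)$ be the density of $\Lambda(A)\leq\mu$. Then $W$ is a vector measure with $\norm{W(A)}=\mathbb P(A)$, and by \ref{F1} we have $V=T\circ W$, where
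$$
T:L_1(\mu)\to\FF(M),\qquad Th=\int_{\wM}h(x,y)\,m_{xy}\,d\mu(x,y).
$$
By the Lewis-Stegall theorem \cite[Theorem III.1.8]{DU}, an operator on $L_1(\mu)$ given by a bounded Bochner kernel factors through $\ell_1$. Since $\ell_1$ has the Radon-Nikod\'ym property, $V$ has a Bochner density.

Now suppose that $\mu(\Delta)>0$ for some $m\in F$ and $\mu\in\Rep(m)$, and take $f,\nu,J$ as in Lemma \ref{lm:L1}. As $L_1(\nu)$ is lattice isometric to $L_1[0,1]$, part (c) shows that (vii) fails. For the rest we use a fat Cantor set, as in \cite[Theorem 4.1]{APS1}. Choose a compact nowhere dense $C\subset\RR$ with $\nu(C)>0$, and put
$$
m'=J\mathbf 1_C/\nu(C)\in F,\qquad\psi(s)=\int_0^s\mathbf 1_C,\qquad u=\psi\circ f .
$$
Since $|\psi(s)-\psi(s')|<|s-s'|$ for $s\neq s'$, we have $|\Phi u|<1$ everywhere on $\wM$. But $\duality{u,m'}=1$ by \eqref{eq:Q} and Lemma \ref{lm:L1}(a). So $m'$ is not a convex integral of molecules, and $\{z\in F:\duality{u,z}=1\}$ is a closed face of $F$ without molecules.
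\end{proof}

The set of probability densities has diameter $2$ and is not weakly compact. With the Eberlein-\v Smulian theorem, this gives the following.

\begin{corollary}\label{cr:faces}
Let $F$ be a proper closed face of $B_{\FF(M)}$ that has diameter less than $2$ or is weakly compact. Then $F$ is the closed convex hull of a set of exposed molecules. In the second case $F$ is norm compact.
\end{corollary}

The bound is optimal, since the probability densities form a face of the ball of $\FF([0,1])=L_1[0,1]$ that has no extreme point.

\section{Almost extreme points}\label{sec:almost}

For $m\in S_{\FF(M)}$, put
$$
\rho(m)=\sup\{\norm v:v\in\FF(M),\ \norm{m\pm v}\leq1\}.
$$
The extreme point theorem says that $\rho(m)=0$ forces $m\in\Mol(M)$. We now describe the elements for which $\rho(m)$ is small. (They should not be confused with the almost preserved extreme points of \cite{APEP}, which are defined topologically.) For a compactly supported probability measure $\alpha$ on $M$ and $r>0$, let
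$$
\obs_r(\alpha)=\sup\int\min\{1,|u-c|/r\}\,d\alpha ,
$$
where $u$ ranges over the 1-Lipschitz functions and $c$ over the $\alpha$-medians of $u$. This is a version at scale $r$ of Gromov's observable diameter \cite{Gromov}. It vanishes exactly for Dirac measures.

\begin{theorem}\label{th:almost}
For every $m\in S_{\FF(M)}$ there are $r>0$ and compactly supported probability measures $\alpha_1,\alpha_2$ on $M$ such that
$$
\max\left\{\norm{m-\frac1r\int_M\delta\,d(\alpha_1-\alpha_2)},\ \obs_r(\alpha_1),\ \obs_r(\alpha_2)\right\}\leq200\,\rho(m).
$$
\end{theorem}

\begin{proof}
Write $\rho=\rho(m)$, let $f$ norm $m$, and let $\mu\in\Rep(m)$. Apply Lemma \ref{lm:L1}(b) to $\pm h$, where $|h|=1$ and $\int h\,d\nu=0$. This gives $\mu(\Delta)\leq\rho$. For Borel $A\subset\wM$, put $v_A=\int_A(m_{xy}-m)\,d\mu$. The elements $m\pm v_A$ are represented by the probability measures $(1\pm(\mathbf 1_A-\mu(A)))\mu$, so $\norm{v_A}\leq\rho$. If $\rho=0$, it follows that $m_{xy}=m$ almost everywhere, so $m$ is a molecule and Dirac measures will do. If $\rho>1/100$, the Dirac measures of any molecule will do. So assume that $0<\rho\leq1/100$. Splitting $\wM$ according to the sign of $\Phi u-\duality{u,m}$, we obtain
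\begin{equation}\label{eq:osc}
\int_{\wM}|\Phi u-\duality{u,m}|\,d\mu\leq2\rho\qquad\text{for all 1-Lipschitz }u .
\end{equation}

We first find the scale $r$. The function $Q_fm$ has integral $1$ and norm at most $1$, so it is a probability density. Choose $q_1<q_2$ with $\int_{-\infty}^{q_k}Q_fm=k/3$. Then $u_k=\min\{f,q_k\}$ satisfies $\duality{u_k,m}=k/3$. Put $r=3(q_2-q_1)$ and
$$
\theta=|\Phi u_1-\tfrac13|+|\Phi u_2-\tfrac23|,\qquad G=\{(x,y)\in\wM:\Phi f(x,y)=1,\ \theta(x,y)\leq\tfrac1{12}\}.
$$
By \eqref{eq:osc}, $\int_{\wM}\theta\,d\mu\leq4\rho$. The set $G$ does not depend on $\mu$, so Markov's inequality gives
\begin{equation}\label{eq:G}
\mu(G)\geq1-49\rho\qquad\text{for every }\mu\in\Rep(m).
\end{equation}
Let $(x,y)\in G$. From $\Phi u_1(x,y)>0$ and $\Phi u_2(x,y)<1=\Phi f(x,y)$ we get $f(y)<q_1<q_2<f(x)$. Hence $\Phi u_2-\Phi u_1=r/(3d)$ on $G$, and so
\begin{equation}\label{eq:scale}
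|r/d-1|\leq3\theta,\qquad\tfrac45r\leq d\leq\tfrac43r,\qquad|d/r-1|\leq4\theta\qquad\text{on }G .
\end{equation}

Choose a compact $G_0\subset G$ with $\mu(G_0)\geq1-50\rho\geq\frac12$. Let $\pi=\mu\restrict_{G_0}/\mu(G_0)$, and let $\alpha_1,\alpha_2$ be its marginals. Then $\pi\leq2\mu$, $\norm{\mu-\pi}\leq100\rho$ and $\int\theta\,d\pi\leq8\rho$. Therefore
$$
\norm{m-\frac1r\int_M\delta\,d(\alpha_1-\alpha_2)}\leq\norm{\mu-\pi}+\int|1-d/r|\,d\pi\leq132\rho .
$$

Finally, let $u$ be 1-Lipschitz with $\alpha_1$-median $c$, and let $w$ be either of $w_\pm=\min\{(u-c)^\pm,r/3\}$. The function $U=\min\{w,(f-q_1)^+\}$ is 1-Lipschitz. For $(x,y)\in G$ it satisfies $U(x)=w(x)$ and $U(y)=0$, so $|w(x)/r-\Phi U(x,y)|\leq\theta(x,y)$ by \eqref{eq:scale}. Now $0$ is a median of $w$, and medians minimise the mean deviation. So \eqref{eq:osc} yields
$$
\int\frac wr\,d\alpha_1\leq\int\left|\frac wr-\duality{U,m}\right|d\alpha_1\leq8\rho+4\rho .
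$$
As $\min\{1,|u-c|/r\}\leq3(w_++w_-)/r$, we conclude that $\obs_r(\alpha_1)\leq72\rho$. The same bound for $\alpha_2$ follows by using $U=-\min\{w,(q_2-f)^+\}$.
\end{proof}

Whether $\alpha_1,\alpha_2$ can be replaced by points depends on $M$. Let $a(M)\in[1,\infty]$ be the least constant such that
\begin{equation}\label{eq:average}
\iint d(x,y)\,d\alpha\,d\alpha\leq a(M)\sup_{u\in B_{\Lip_0(M)}}\iint|u(x)-u(y)|\,d\alpha\,d\alpha
\end{equation}
for all finitely supported probability measures $\alpha$, and so by approximation for all compactly supported ones. This is the \emph{average distortion} of $M$ into the line, a notion due to Rabinovich \cite{Rabinovich}, who showed for instance that it is bounded on planar graph metrics. It does not increase on passing to subsets.

\begin{theorem}\label{th:stability}
There is a universal constant $C$ such that the following hold.
\begin{enumerate}[label={\upshape(\alph*)}]
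\item If $a(M)<\infty$, then $\dist(m,\Mol(M))\leq C\,a(M)\,\rho(m)$ for all $m\in S_{\FF(M)}$.
\item If $M$ is moreover separable, then $\min\{1,\dist(m,\ext B_{\FF(M)})\}\leq C\,a(M)\,\rho(m)$.
\item If $144\leq b<a(M)\leq\infty$, there are a finite set $Z\subset M$ and $m\in S_{\FF(Z)}$ such that $\dist(m,\Mol(Z))\geq1/24$ and $\rho(m)\leq72/b$, where $\rho$ is computed in $\FF(Z)$.
\end{enumerate}
\end{theorem}

So the subsets of $M$ admit a common modulus of stability exactly when $a(M)<\infty$, and the modulus is then linear. We have not tried to optimise the numerical constants. The proof needs a truncated form of \eqref{eq:average}.

\begin{lemma}\label{lm:point}
Let $a=a(M)<\infty$. For every compactly supported probability measure $\alpha$ and $r>0$, there is $q\in M$ with $\int\min\{1,d(x,q)/r\}\,d\alpha(x)\leq128\,a\obs_r(\alpha)$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and that $\sigma=\obs_1(\alpha)$ satisfies $a\sigma\leq1/128$. For $p\in M$ let $c(p)$ be the least median of $d(\cdot,p)$. The ball $B=B(p,c(p)+1)$ has measure at least $1-\sigma$ and diameter at most $D=2c(p)+2$. Let $\alpha'\leq2\alpha$ be the normalised restriction of $\alpha$ to $B$.

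If $u$ is 1-Lipschitz with $\alpha$-median $c$, then $B$ meets both $\{u\leq c\}$ and $\{u\geq c\}$. So $|u-c|\leq D\min\{1,|u-c|\}$ on $B$, and $\int|u-c|\,d\alpha'\leq2D\sigma$. By \eqref{eq:average}, some $q\in M$ satisfies
\begin{equation}\label{eq:q}
\int d(x,q)\,d\alpha'(x)\leq4aD\sigma\leq D/32 .
\end{equation}
Hence $\alpha(B(q,D/8))\geq\frac34(1-\sigma)>\frac12$, and $c(q)\leq(c(p)+1)/4$. Iterating this, we may choose $p$ with $c(p)\leq1$. Then $D\leq4$, and \eqref{eq:q} gives $\int\min\{1,d(x,q)\}\,d\alpha(x)\leq\sigma+16a\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
Write $a=a(M)$ and $\rho=\rho(m)$, and take $C=10^6$. In (a) and (b) we may assume that $0<\rho\leq1/500$, and we keep the notation from the proof of Theorem \ref{th:almost}.

(a) By \eqref{eq:mol} and \eqref{eq:scale}, all $(x,y),(x',y')\in G$ satisfy
$$
\norm{m_{xy}-m_{x'y'}}\leq\tfrac52\big(\min\{1,d(x,x')/r\}+\min\{1,d(y,y')/r\}\big).
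$$
By Lemma \ref{lm:point}, each minimum has $\pi\otimes\pi$-integral at most $256a\cdot72\rho$. Since $\norm{m-\Phi^*\pi}\leq100\rho$, we get
\begin{equation}\label{eq:mean}
\int\norm{m-m_{xy}}\,d\pi\leq100\rho+5\cdot256\cdot72\,a\rho\leq10^5a\rho ,
\end{equation}
which proves (a).

(b) Let $G_1=\{(x,y)\in G_0:\norm{m-m_{xy}}\leq2\cdot10^5a\rho\}$. By \eqref{eq:mean}, $\pi(G_1)\geq\frac12$, so $\mu(G_1)\geq\frac14$. Put $\tau=200\rho<\frac12$. Suppose that for every $(x,y)\in G_1$ some $z\in[x,y]$ is at distance at least $\tau d(x,y)$ from both $x$ and $y$. As $M$ is Polish, the Jankov-von Neumann theorem \cite[Theorem 18.1]{Kechris} lets us choose $z$ as a $\mu$-measurable function of $(x,y)$. Replacing $\mu\restrict_{G_1}$ with
$$
\int_{G_1}\left(\frac{d(x,z)}{d(x,y)}\,\delta_{(x,z)}+\frac{d(z,y)}{d(x,y)}\,\delta_{(z,y)}\right)d\mu(x,y)
$$
produces another measure $\mu'\in\Rep(m)$. The shorter of the two new pairs has weight at least $\tau$ and length at most $\frac23r$, so it lies outside $G$ by \eqref{eq:scale}. Thus $\mu'(G)\leq1-\tau/4=1-50\rho$, contradicting \eqref{eq:G}.

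So there is $(x,y)\in G_1$ such that each point of $[x,y]$ is within $\tau d(x,y)$ of $x$ or $y$. Let $P$ be the closed set of pairs $(p,q)\in M\times M$ with
$$
d(x,p)+d(p,q)+d(q,y)=d(x,y)\qquad\text{and}\qquad d(x,p),\,d(q,y)\leq\tau d(x,y).
$$
It contains $(x,y)$ and lies in $\wM$. By Ekeland's variational principle, some $(p,q)\in P$ satisfies
$$
d(p',q')\geq d(p,q)-\tfrac12(d(p,p')+d(q,q'))\qquad\text{for all }(p',q')\in P .
$$
If $z\in[p,q]$ then $z\in[x,y]$, so $(z,q)\in P$ or $(p,z)\in P$. The last inequality then forces $z=p$ or $z=q$, respectively. Hence $m_{pq}$ is extreme, and $\norm{m-m_{pq}}\leq2\cdot10^5a\rho+4\tau\leq Ca\rho$ by \eqref{eq:mol}.

(c) Put $\eta=1/b$. After rescaling the metric, there is a finitely supported probability measure $\alpha$ with $\iint d\,d\alpha\,d\alpha=1$ and
\begin{equation}\label{eq:conc}
\int\left|u-\textstyle\int u\,d\alpha\right|d\alpha\leq\iint|u(x)-u(y)|\,d\alpha\,d\alpha\leq\eta\qquad\text{for all 1-Lipschitz }u .
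\end{equation}
The numbers $r_x=\int d(\cdot,x)\,d\alpha$ are at least $\frac12$, and $r_p\leq1$ for some $p$. Let
$$
f=d(\cdot,p),\qquad A=\{x\in\supp\alpha:|f(x)-r_p|\leq2\eta\},\qquad Z=A\cup\{p\},
$$
and take $p\notin A$ as the base point of $Z$. Then $Z$ has diameter at most $3$, and $\alpha(A)\geq\frac12$ by \eqref{eq:conc}. Let $\alpha'\leq2\alpha$ be the normalised restriction to $A$, let $r=\int f\,d\alpha'\geq\frac13$, and put $m=\frac1r\int\delta\,d\alpha'$. This is a unit vector normed by $f$.

Given $x\neq y$ in $Z$, the function $u=(\frac14-d(\cdot,x))^+$ has $\duality{u,m_{xy}}\geq\frac1{12}$. Also $0\leq u\leq|d(\cdot,x)-r_x|$, so $\duality{u,m}\leq6\eta\leq\frac1{24}$. Hence $\dist(m,\Mol(Z))\geq\frac1{24}$.

Now let $v\in\FF(Z)$ satisfy $\norm{m\pm v}\leq1$. Then $\duality{f,v}=0$, and $m\pm v$ are represented by probability measures $\mu_\pm$ on the finite set $\widetilde Z$. Their average $\mu$ represents $m$. So $\Phi f=1$ on its support, which therefore lies in $(A\times\{p\})\cup(A\times A)$. On this support, the function $h=(f-r_p+2\eta)^+$ satisfies $\Phi h\geq\mathbf 1_{A\times A}$. Thus $\mu(A\times A)\leq\duality{h,m}\leq12\eta$.

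Given $u\in B_{\Lip_0(Z)}$, put $w=u-\duality{u,m}f$. This function is 2-Lipschitz and $\int w\,d\alpha'=0$. Applying \eqref{eq:conc} to an extension of $w/2$ gives $\int|w|\,d\alpha'\leq\iint|w(x)-w(y)|\,d\alpha'\,d\alpha'\leq8\eta$. Moreover $|\Phi w|\leq\Phi|w|+4\cdot\mathbf 1_{A\times A}$ on the support of $\mu$. Therefore
$$
\duality{u,v}=\duality{w,v}\leq\int|\Phi w|\,d\mu\leq\duality{|w|,m}+48\eta\leq72\eta .\qedhere
$$
\end{proof}

The linear rate cannot be improved. For $M=\{-1,0,1\}\subset\RR$, the element $m=(1-\ep)\delta(1)+\ep\delta(-1)$ of $\FF(M)=\ell_1^2$ has $\rho(m)=\dist(m,\Mol(M))=2\ep$ when $0\leq\ep\leq\frac12$. We can also determine the dependence on the dimension.

\begin{corollary}\label{cr:euclid}
Let $s_n$ be the least constant such that $\dist(m,\Mol(M))\leq s_n\rho(m)$ for all closed $M\subset\ell_2^n$ and $m\in S_{\FF(M)}$. Then $s_n/\sqrt n$ lies between two positive universal constants.
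\end{corollary}

\begin{proof}
By Theorem \ref{th:stability} and the example above, it suffices to recall why $a(\ell_2^n)$ has order $\sqrt n$. The mean of $|\duality{\xi,z}|$ over unit vectors $\xi$ has order $\norm z/\sqrt n$, so linear functionals give the upper bound. For the uniform measure on the unit sphere and $n\geq2$, the left side of \eqref{eq:average} is at least $1$, while the supremum on the right is at most $\sqrt{2/(n-1)}$ by the Poincar\'e inequality.
\end{proof}

Our last example shows that stability can fail within a single compact space. So the measures in Theorem \ref{th:almost} cannot be replaced by points, even if the modulus is allowed to depend on $M$.

\begin{example}
As $a(\ell_2)=\infty$, Theorem \ref{th:stability}(c) gives finite spaces $Z_n$ and $m_n\in S_{\FF(Z_n)}$ with $\rho(m_n)\to0$ and $\dist(m_n,\Mol(Z_n))\geq\frac1{24}$. Rescale $Z_n$ to have diameter $1/n$, and glue these spaces at their base points, setting $d(x,y)=d(x,0)+d(0,y)$ for points in different pieces. The resulting space $M$ is countable and compact, and $\FF(M)$ is the $\ell_1$ sum of the $\FF(Z_n)$. Hence $\rho(m_n)$ is unchanged. For each $n$, every molecule of $M$ has the form $\lambda z+(1-\lambda)z'$, where $0\leq\lambda\leq1$, $z\in\Mol(Z_n)$ and $z'$ is a unit vector in the complementary summand. Its distance to $m_n$ is $\norm{m_n-\lambda z}+1-\lambda\geq\norm{m_n-z}\geq\frac1{24}$.
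\end{example}

\begin{thebibliography}{99}

\bibitem{Aliaga} R. J. Aliaga, \emph{Extreme points in Lipschitz-free spaces over compact metric spaces}, Mediterr. J. Math. 19 (2022); arXiv:2102.01219.

\bibitem{APEP} R. J. Aliaga, L. C. Garc\'ia-Lirola, J. Guerrero-Viu, M. Raja and A. Rueda Zoca, \emph{Almost preserved extreme points}, arXiv:2510.21234.

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. 375 (2022), 3529--3567.

\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. 260 (2021); arXiv:2004.14250.

\bibitem{AP} R. J. Aliaga and E. Perneck\'a, \emph{Supports and extreme points in Lipschitz-free spaces}, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.11278.

\bibitem{APPP} R. J. Aliaga, E. Perneck\'a, C. Petitjean and A. Proch\'azka, \emph{Supports in Lipschitz-free spaces and applications to extremal structure}, J. Math. Anal. Appl. 489 (2020); arXiv:1909.08843.

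\bibitem{APS1} R. J. Aliaga, E. Perneck\'a and R. J. Smith, \emph{Convex integrals of molecules in Lipschitz-free spaces}, J. Funct. Anal. 287 (2024); arXiv:2302.13951.

\bibitem{APS} R. J. Aliaga, E. Perneck\'a and R. J. Smith, \emph{A solution to the extreme point problem and other applications of Choquet theory to Lipschitz-free spaces}, arXiv:2412.04312.

\bibitem{AmP} L. Ambrosio and A. Pratelli, \emph{Existence and stability results in the $L^1$ theory of optimal transportation}, in: Lecture Notes in Math. 1813, Springer, 2003.

\bibitem{Bourgin} R. D. Bourgin, \emph{Geometric aspects of convex sets with the Radon-Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Gromov} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

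\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Rabinovich} Y. Rabinovich, \emph{On average distortion of embedding metrics into the line}, Discrete Comput. Geom. 39 (2008), 720--733.

\bibitem{Smith} R. J. Smith, \emph{A Choquet theory of Lipschitz-free spaces}, arXiv:2412.05177.

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
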